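\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scell}{\mathcal{X}^\lambda}
\newcommand{\monics}{\mathcal{P}_n}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mopen}{\mathcal{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}_D}
\newcommand{\numsyt}{\mathsf{f}^\lambda}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mult}{\mathrm{mult}}
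\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Degrees of Wronski maps for arbitrary cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levinson and Purbhoo showed that the degree of the real Wronski map, suitably
oriented, is the value of a symmetric group character at an involution. We
extend their theorem to all permutations. Over the moduli space of stable
rational curves, the Wronski map gives a finite family on which the symmetric
group and complex conjugation act. We orient the fixed locus of every
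permutation $\sigma$, and of $\sigma$ composed with conjugation, and prove that
its degree is $\chi^\lambda(\sigma)$. This proves a formula proposed by
Levinson and Purbhoo, and gives a geometric meaning to the signs in the
Murnaghan--Nakayama rule. We also prove the corresponding theorem for every
osculating Schubert problem.
\end{abstract}

\section{Introduction}

\subsection{Characters and the Wronski map}

In 2019, Levinson and Purbhoo found that certain values of symmetric group
characters count real spaces of polynomials. To state their result, let
$\lambda$ be a partition of $n$ with at most $d$ parts. The Schubert cell
$\scell$ parameterizes the subspaces of $\CC[z]$ with a basis
$f_1,\dots,f_d$ of degrees $\lambda_i+d-i$. The determinant
$\det(f_i^{(j-1)})$, scaled to be monic, defines the \defn{Wronski map}
$\Wr:\scell\to\monics$ to the space of monic polynomials of degree $n$. This
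map is finite, and its degree $\numsyt$ is the dimension of the Specht module
$S^\lambda$. We write $\chi^\lambda$ for the character of $S^\lambda$.

For $\mu=2^{n_2}1^{n_1}\vdash n$, let $\monics(\mu)$ consist of the real
polynomials with $n_1$ simple real roots and $n_2$ pairs of non-real roots. Let
$\scell(\mu)$ be the set of real points above it.

\begin{theorem}[{Levinson--Purbhoo \cite[Theorem 1.3]{LP}}]
\label{thm:LP}
The map $\Wr:\scell(\mu)\to\monics(\mu)$ has degree $\chi^\lambda(\mu)$ for a
natural orientation, the character orientation.
\end{theorem}

The case $\mu=1^n$ gives the Shapiro--Shapiro conjecture, first proved by
Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}. Only involutions occur in
Theorem~\ref{thm:LP}, because conjugation has order two. The same is true of
Mukhin and Tarasov's lower bounds for real osculating Schubert problems
\cite{MT}. Brazelton and Levinson \cite{BL} recently carried the character
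orientation to other fields. Their degree is a quadratic form, which they show
depends only on the Galois action on the roots. In another direction, Purbhoo
\cite{Pur} used ribbon tableaux to count the points of a fibre that are fixed by
a rotation of order $r$. For polynomials with distinct roots, this gives
$|\chi^\lambda(\mu)|$ when $\mu=r^k$ or $\mu=r^k1$.

In \cite[Section 6.3]{LP}, Levinson and Purbhoo ask whether
Theorem~\ref{thm:LP} extends to stable curves. They also propose that, for
arbitrary $\mu$, the number $\chi^\lambda(\mu)$ should be a count of fixed points
over stable curves, with geometrically defined signs. We settle both questions.

\subsection{Fixed loci over stable curves}

Assume $n\geq3$, and let $\Mbar=\Mbar_{0,n+1}$ be the moduli space of stable
rational curves with marked points $a_1,\dots,a_n,\infty$. Speyer \cite{Sp}
constructed a finite flat morphism
\[
  \Psi:Y^\lambda\to\Mbar
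\]
whose fibre over a smooth curve is $\Wr^{-1}\big(\prod_i(z+a_i)\big)$. The
symmetric group $\SG_n$ acts on both spaces by relabelling, and commutes with
complex conjugation $\xi$. For $\sigma\in\SG_n$ and $g\in\{\sigma,\sigma\xi\}$,
we obtain a map of fixed loci
\[
  \Psi^g:(Y^\lambda)^g\to\Mbar{}^g\,.
\]
The target is a compact manifold, which need not be connected or orientable. In
Section~\ref{sec:orientation} we define a relative orientation of $\Psi^g$,
which we again call the \emph{character orientation}. It gives each fixed point
$y$ an integer local degree $\deg_y\Psi^g$. This is the usual local degree if
$Y^\lambda$ is smooth at $y$, and in general it is the Brouwer degree of a
system of local equations.

\begin{theorem}
\label{thm:main}
Let $\sigma\in\SG_n$ be any permutation, and let $g=\sigma$ or $g=\sigma\xi$.
With the character orientation, $\Psi^g$ has degree $\chi^\lambda(\sigma)$.
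That is, for every $g$-fixed stable curve $C$,
\[
   \sum_{y\in\Psi^{-1}(C)^g}\deg_y\Psi^g=\chi^\lambda(\sigma)\,.
\]
\end{theorem}

Theorem~\ref{thm:LP} is the case where $\sigma^2=1$, $g=\sigma\xi$, and $C$ is
smooth (Proposition~\ref{prop:compare}). For $g=\sigma$, fixed curves exist for
every cycle type. In this case the orientation is the complex orientation
multiplied by a locally constant sign $\sgn_\sigma$, and the theorem reads
\begin{equation}
\label{eqn:proposed}
   \sum_{y\in\Psi^{-1}(C)^\sigma}\sgn_\sigma(y)\,\mult(y)=\chi^\lambda(\sigma)\,,
\end{equation}
where $\mult(y)$ is the multiplicity of $y$ in the fixed subscheme of the fibre.
This is the formula proposed in \cite{LP}.

The signs can be computed. A point $y$ of the fibre consists of one space of
polynomials for each component $c$ of $C$. The first power of $\sigma$ that
preserves $c$ acts on it by a rotation, of some order $r_c$. If $y$ is fixed,
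the Schubert conditions that it satisfies at the two poles of the rotation
determine a skew shape $\lambda_c/\kappa_c$ (see Section~\ref{sec:signs}). For a
skew shape that admits an $r$-ribbon tableau, let $\epsilon_r$ denote the
product of $(-1)^{\mathrm{rows}-1}$ over the ribbons. This does not depend on
the tableau.

\begin{theorem}
\label{thm:signs}
For every $\sigma$-fixed point $y\in Y^\lambda$, each shape $\lambda_c/\kappa_c$
admits an $r_c$-ribbon tableau, and
\[
   \sgn_\sigma(y)=\prod_c\epsilon_{r_c}(\lambda_c/\kappa_c)\,,
\]
where the product has one factor for each $\sigma$-orbit of components.
\end{theorem}

When $C$ is a suitable chain, \eqref{eqn:proposed} is therefore the
Murnaghan--Nakayama rule, term by term.

Neither the special form of the Schubert conditions nor the fixed marked point
$\infty$ is essential. By a \defn{Schubert problem} we mean a list
$\balpha=(\alpha^1,\dots,\alpha^N)$ of $N\geq3$ non-empty partitions inside the
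rectangle $m^d$, of total size $dm$. Speyer's family
$\Psi:Y^\balpha\to\Mbar_{0,N}$ is defined for any such list.

\begin{theorem}
\label{thm:general}
Let $\balpha$ be a Schubert problem, let $\sigma\in\SG_N$ satisfy
$\alpha^{\sigma(i)}=\alpha^i$ for all $i$, and let $g=\sigma$ or $g=\sigma\xi$.
Then $\Psi^g$ has a character orientation, for which its degree over every
$g$-fixed curve is
\[
   \Big\langle s_{m^d}\,,\ \prod_O s_{\alpha^O}(x_1^{|O|},x_2^{|O|},\dots)\Big\rangle\,.
\]
Here $O$ runs over the cycles of $\sigma$, $\alpha^O$ is the common value of
$\alpha^i$ for $i\in O$, and $\langle\,,\rangle$ is the inner product for which
the Schur functions $s_\kappa$ are orthonormal.
\end{theorem}

For real instances on smooth curves, Theorem~\ref{thm:general} realizes the
Mukhin--Tarasov bound as a degree. A different topological derivation of that
bound is sketched in \cite[Section 5.3]{LP}.

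\subsection{Features of the orientation}

The construction rests on three facts.

\begin{enumerate}
\item
All of the orientations come from one object: an explicit equivariant square
root $\calL$ of the relative dualizing sheaf of $\Psi$. At an unramified fixed
point, the Jacobian of $\Psi$ has two square roots in $\calL$. The local degree
is $1$ if $g$ fixes them, and $-1$ if $g$ exchanges them.

\item
Ramification cannot be avoided once $\sigma$ has order greater than two, and it
is not obvious that the two fixed loci should have the same dimension. We show
that the local variables and local equations at a fixed point span isomorphic
\emph{real} representations (Lemma~\ref{lem:balanced}). This is why $\Psi^g$
has a degree.

\item
The vector bundle $\Psi_*\calL$ is trivial, with fibre $S^\lambda$.
Theorem~\ref{thm:main} follows by computing a trace on this bundle one point at
a time.
\end{enumerate}

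Square roots of dualizing sheaves are the standard notion of orientation in
enriched enumerative geometry \cite{KLSW,BL}. The third fact builds on the
Gaudin model. Over smooth curves, the underlying module is due to Mukhin,
Tarasov and Varchenko \cite{MTV2}, and we use it in the form given by Karp and
Purbhoo \cite{KP}. Gaudin algebras were extended to stable curves, with a cyclic
vector, by Rybnikov \cite{Ry1,Ry2} (see also \cite{HKRW}), and White \cite{Wh}
compared their real monodromy with that of Speyer's family. We need to know the
line bundle explicitly, so we construct the extension directly. Unlike
\cite{LP}, we use the Mukhin--Tarasov--Varchenko theorem, and do not give
another proof of it.

\subsection{An example}

Let $\lambda=(n-1,1)$. The fibre $\Wr^{-1}(h)$ is then the scheme of critical
points of $h$ \cite[Section 1.4]{LP}. Take $h=z^n-1$, and let $\sigma$ be the
$n$-cycle induced by $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/n}$. The fibre is
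a single point, of multiplicity $n-1$. Its fixed subscheme is reduced.

The variable $z$ transforms by $\zeta$, and the equation $h'$ transforms by
$\zeta^{-1}$. These complex representations are different, but they are
isomorphic over $\RR$. The permutation acts on the dualizing sheaf by
$\zeta^{-2}$, and on $\calL$ by $\zeta^{-1}$. The definition
\eqref{eqn:sgn} gives
\[
   \sgn_\sigma(y)=\zeta^{-1}\,\frac{1-\zeta}{1-\zeta^{-1}}=-1\,,
\]
which is the value of $\chi^{(n-1,1)}$ at an $n$-cycle.

\subsection{Outline}

Section~\ref{sec:prelim} recalls the results that we use.
Section~\ref{sec:orientation} defines $\calL$ and the character orientation, and
proves Theorem~\ref{thm:main} assuming the properties of $\calL$ stated in
Theorem~\ref{thm:bundle}. Those properties are proved in
Section~\ref{sec:bundle}. We compute the signs in Section~\ref{sec:signs}.
Section~\ref{sec:conclusion} contains the proof of Theorem~\ref{thm:general},
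and an extension of \eqref{eqn:proposed} to all subgroups of $\SG_n$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Wronski map}

We follow the conventions of \cite[Section 2]{LP}, and work over $\CC$. Let
$\Gr$ be the Grassmannian of $d$-planes in the space of polynomials of degree
less than $d+m$. For $\kappa\subset m^d$ and $a\in\CC$, the Schubert cell
$X^\circ_\kappa(a)$ consists of the planes whose non-zero elements vanish at
$z=-a$ to the orders $\kappa_i+d-i$. Its closure $X_\kappa(a)$ has codimension
$|\kappa|$. These definitions extend to $a=\infty$ by M\"obius transformations,
and $\scell=X^\circ_{\lambda^\vee}(\infty)$, where $\lambda^\vee$ is the
complement of $\lambda$ in $m^d$.

The Wronskian of a point of $X_\kappa^\circ(a)$ has a root of multiplicity
exactly $|\kappa|$ at $-a$. Consequently, if the $p_i$ are distinct and
$\sum|\alpha^i|=dm$, then $\bigcap X_{\alpha^i}(p_i)$ is finite \cite{EH} and
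lies in the open cells. As the cells are smooth, it is a local complete
intersection.

The preimage of the discriminant in $\scell$ is $Z_{(2)}\cup Z_{(1,1)}$, where
$Z_\kappa=\bigcup_{a\in\CC}X_\kappa(a)\cap\scell$ is an irreducible hypersurface
if $\kappa\subset\lambda$, and is empty otherwise \cite[Section 3.2]{LP}. The
\defn{character orientation function} $\Phi$ is a real, reduced equation for
$Z_{(1,1)}$. Let $\partial\Wr$ be the Jacobian of the Wronski map in affine
coordinates. In Theorem~\ref{thm:LP}, an unramified real point is counted with
the sign of $\Phi/\partial\Wr$. The global sign of $\Phi$ is chosen to make this
ratio positive over $\monics(1^n)$.

\subsection{Stable curves}

Speyer's family $Y^\balpha$ is a closed subscheme of
$\Mbar_{0,N}\times\prod\Gr$, with one Grassmannian for each triple of marked
points. It is defined over $\RR$, and is compatible with relabelling. Over
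smooth curves, it is the family of intersections $\bigcap X_{\alpha^i}(a_i)$,
modulo M\"obius transformations. Empty partitions are allowed in this
construction.

A \defn{labelling} $\nu$ of a stable curve assigns a partition $\nu(c,p)$ to
each special point $p$ of each component $c$. We require that the $i$th marked
point has label $\alpha^i$, that the two labels at a node are complementary, and
that the labels on each component have total size $dm$.

\begin{theorem}[{Speyer \cite[Sections 1 and 3]{Sp}}]
\label{thm:speyer}
The morphism $\Psi:Y^\balpha\to\Mbar_{0,N}$ is finite and flat.
\begin{enumerate}[(a)]
\item Its fibre over $C$ is the scheme
\[
   \bigsqcup_\nu\ \prod_c\ \bigcap_{p\in c}X_{\nu(c,p)}(p)\,.
\]
The coordinate indexed by a triple of marked points is given by the factor for
the component that separates the three points.
\item Its fibre over a real point of $\Mbar_{0,N}$ consists of reduced real
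points.
\end{enumerate}
\end{theorem}

If $g=\sigma$ or $\sigma\xi$ fixes $C$, then a unique holomorphic or
antiholomorphic automorphism of $C$, respectively, sends $a_i$ to
$a_{\sigma(i)}$ for all $i$. The action of $g$ on the fibre is induced by this
automorphism.

The family $Y^\lambda$ has a single box at each of $a_1,\dots,a_n$, and
$\lambda^\vee$ at $\infty$. Over the open set $\Mopen\subset\Mbar$ of smooth
curves, it is the pullback of the Wronski map to the space of ordered distinct
roots, modulo affine transformations \cite[Proposition 4.3]{LP}.

For $I\subset\{1,\dots,n\}$ with $2\leq|I|<n$, let $D_I\subset\Mbar$ be the
divisor of curves with a node separating the points indexed by $I$ from the
rest. The label of this node on the side of $\infty$ is a partition of $|I|$. Let
$D_{I,\kappa}\subset\Psi^{-1}(D_I)$ be the locus where it equals $\kappa$.
Locally on $D_I$, this is the condition that one coordinate lies in the Schubert
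variety for $\kappa$, so it is closed. Thus the Cartier divisor $\Psi^{-1}(D_I)$
is the disjoint union of the $D_{I,\kappa}$, and each of them is a Cartier
divisor.

\subsection{Universal Pl\"ucker coordinates}

Put $A=\CC[\scell]$, $R=\CC[a_1,\dots,a_n]$ and $\Lambda=R^{\SG_n}$. The
equation $\Wr=\prod(z+a_i)$ makes $A$ a free $\Lambda$-module of rank $\numsyt$.
Scaling the variable makes $A$ a positively graded polynomial ring. It is
generated by the Pl\"ucker coordinates $\mathrm{x}_\kappa$,
$\kappa\subset\lambda$, taken in the basis $z^j/j!$ and normalized by
$\mathrm{x}_\lambda=1$. Define
\begin{equation}
\label{eqn:beta}
  \beta^\kappa=\sum_{\substack{K\subset\{1,\dots,n\}\\|K|=|\kappa|}}\
  \sum_{\pi\in\SG_K}\chi^\kappa(\pi)\,\pi\prod_{i\notin K}a_i\,.
\end{equation}

\begin{theorem}[Karp--Purbhoo]
\label{thm:KP}
The assignment $\mathrm{x}_\kappa\mapsto(\numsyt/n!)\,\beta^\kappa$ defines a
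homomorphism of $\Lambda$-algebras $\beta:A\to\End(S^\lambda)\otimes R$, which
is equivariant for affine transformations of the line.
\end{theorem}

This restates the commutativity, translation and Pl\"ucker identities of
\cite[Theorem 1.3]{KP}. Indeed, $\beta^\kappa$ is homogeneous of degree
$n-|\kappa|$. On $S^\lambda$, it vanishes unless $\kappa\subset\lambda$, and
$\beta^\lambda=n!/\numsyt$. Linearity over $\Lambda$ follows from the formula
\cite[(2.1)]{LP} for the Wronskian and the orthogonality of characters.

Fix an invariant inner product on the real Specht module, and extend it to a
complex bilinear form $B$ on $S^\lambda$. By \eqref{eqn:beta}, each operator
$\beta(f)$ is self-adjoint for $B$, commutes with the diagonal action of $\SG_n$
on $S^\lambda\otimes R$, and is real if $f$ is real.

Finally, put $b(\kappa)=\sum_i(i-1)\kappa_i$. This is the lowest degree in which
$S^\kappa$ occurs in the polynomial ring in $|\kappa|$ variables.

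\section{Orientations}
\label{sec:orientation}

\subsection{A square root of the dualizing sheaf}

The relative dualizing sheaf $\omega$ is defined by
$\Psi_*\omega=\mathcal{H}om(\Psi_*\calO,\calO)$. The trace of the algebra
$\Psi_*\calO$ is a section $J$ of $\omega$. If $\calL$ is a line bundle, an
isomorphism $\calL^2\cong\omega$ gives a non-degenerate symmetric form on
$\Psi_*\calL$: multiply two sections, and evaluate the resulting functional
at $1$.

Let $\LL$ be the line bundle on $\Mbar$ whose fibre is the cotangent line at
$\infty$. A function of $a_1,\dots,a_n$ that is translation invariant and
homogeneous of degree $k$ defines a section of $\LL^k$ over $\Mopen$, and
similarly for functions on $\scell$. The \defn{character line bundle} on
$Y^\lambda$ is
\begin{equation}
\label{eqn:L}
   \calL=\calO(D)\otimes\Psi^*\LL^{-b(\lambda)}\,,
   \qquad\text{where}\quad D=\sum_{I,\kappa}b(\kappa)\,D_{I,\kappa}\,.
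\end{equation}
Both $\SG_n$ and $\xi$ act on it. Write $\one$ for the canonical section of
$\calO(D)$.

\begin{theorem}
\label{thm:bundle}
There are isomorphisms
\[
   \Psi_*\calL\cong S^\lambda\otimes\calO
   \qquad\text{and}\qquad
   \calL^2\cong\omega\,,
\]
equivariant for $\SG_n$ and $\xi$. The second is characterized by
$\one^2\mapsto(\Phi/\partial\Wr)\,J$. The form that it induces on $\Psi_*\calL$
is a positive constant multiple of $B$.
\end{theorem}

We prove Theorem~\ref{thm:bundle} in Section~\ref{sec:bundle}. The definitions
and local results below apply to any of the families $Y=Y^\balpha$, equipped
with an equivariant line bundle $\calL$ and an equivariant isomorphism
$\calL^2\cong\omega$. We continue to denote the base by $\Mbar$.

\subsection{Charts at a fixed point}
\label{sec:charts}

Let $y\in Y$ be fixed by $g$, and let $C=\Psi(y)$. A \defn{chart} at $y$ is an
equivariant presentation of the germ of $\Psi^{-1}(C)$ at $y$ as the zero scheme
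of a holomorphic germ
\[
   f:(V,0)\to(W,0)\,.
\]
Here $V$ and $W$ are complex vector spaces of the same dimension, on which $g$
acts linearly if $g=\sigma$, and antilinearly if $g=\sigma\xi$. Charts exist
because the fibre is a local complete intersection: choose minimal generators
and minimal relations that span $g$-stable subspaces. The Grothendieck residue
identifies $\omega$, along the fibre, with $\det V^*\otimes\det W\otimes\calO$,
and identifies $J$ with $\det df$ (see \cite[Chapter 5]{GH}).

By flatness, the generators and relations lift to a neighbourhood of $C$. After
averaging, $Y$ is locally the zero scheme of an equivariant map
$V\times\Mbar\to W$. Hence $Y^g$ is locally the zero set of a map
$V^g\times\Mbar{}^g\to W^g$, and the same spaces $V,W$ serve at all nearby fixed
points. If $Y$ is smooth at $y$, we may take $f$ to be $\Psi$ itself, written in
coordinates that linearize $g$.

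Suppose now that $y$ is fixed by a permutation $\tau$. The virtual
representation $T_y=V-W$ of $\langle\tau\rangle$ is independent of the chart,
since $\ker df$ and $\mathrm{coker}\,df$ at the origin are dual to the spaces of
minimal generators and minimal relations.

\begin{lemma}
\label{lem:balanced}
We have $T_y+\overline{T_y}=0$.
\end{lemma}

\begin{proof}
Let $c$ be a component of $C$, and let $o$ be the length of its orbit. Then
$\tau^o$ acts on $c$ by a M\"obius transformation of finite order $r$. Choose a
coordinate in which it is $a\mapsto\zeta a$. By Theorem~\ref{thm:speyer}(a),
$T_y$ is the sum, over orbits of components, of representations induced from
$\langle\tau^o\rangle$. The representation $T_c$ being induced is the analogue of
$T_y$ for the factor indexed by $c$. It suffices to show that
$T_c+\overline{T_c}=0$.

Let $\boldx\in\Gr$ be the coordinate of $y$ in this factor, and define partitions
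by
\begin{equation}
\label{eqn:shape}
   \boldx\in\calX^{\lambda_c}\cap X^\circ_{\kappa_c}(0)\,.
\end{equation}
Put $l_i=(\lambda_c)_i+d-i$ and $k_i=(\kappa_c)_i+d-i$. The substitution
$z\mapsto\zeta z$ preserves $\boldx$. Filtering $\boldx$ by degree shows that its
eigenvalues are the $\zeta^{l_i}$. Filtering by order of vanishing shows that
they are the $\zeta^{k_i}$. Therefore
\begin{equation}
\label{eqn:residues}
   \{l_i \bmod r\}=\{k_i\bmod r\}\quad\text{as multisets.}
\end{equation}

Near $\boldx$, the factor is cut out of $\calX^{\lambda_c}$ by the equations of
$X^\circ_{\kappa_c}(0)$, and by those of the cells at the special points other
than $0$ and $\infty$. These remaining points form free orbits of the rotation.
The normal spaces to their cells therefore add up to
$(|\lambda_c|-|\kappa_c|)/r$ copies of the regular representation of
$\mathbb{Z}/r$.

Write $[j]$ for the one-dimensional representation with eigenvalue $\zeta^j$. The
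tangent space to $\calX^{\lambda_c}$ and the normal space to
$X^\circ_{\kappa_c}(0)$ at $\boldx$ are, respectively,
\[
   \sum_i\big([1]+\dots+[l_i]\big)-\sum_{i<j}[l_i-l_j]
   \qquad\text{and}\qquad
   \sum_i\big([1]+\dots+[k_i]\big)-\sum_{i<j}[k_i-k_j]\,.
\]
To see this, note that scaling joins $\boldx$, through fixed points, to the point
of either cell that is spanned by monomials. At that point, the space in question
has a basis of deformations $z^e\mapsto z^e+tz^{e'}$, where $e'<e$, and $z^e$
lies in the plane while $z^{e'}$ does not. Such a deformation spans $[e-e']$.

By \eqref{eqn:residues}, the two sums over $i$ differ by exactly
$(|\lambda_c|-|\kappa_c|)/r$ regular representations. Hence
\begin{equation}
\label{eqn:Tc}
   T_c=\sum_{i<j}[k_i-k_j]-\sum_{i<j}[l_i-l_j]\,.
\end{equation}
Adding the conjugate replaces both sums by sums over $i\neq j$, and these cancel
by \eqref{eqn:residues}.
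\end{proof}

\subsection{The character orientation}

We now orient $V^g$ relative to $W^g$. If both spaces are zero, a relative
orientation is just a sign.

First suppose $g=\sigma$. Let $m_\eta$ be the multiplicity of the eigenvalue
$\eta$ in $T_y$. By Lemma~\ref{lem:balanced}, $m_{\bar\eta}=-m_\eta$. In
particular $m_1=m_{-1}=0$, and $\dim V^\sigma=\dim W^\sigma$. Let $\ell$ be the
eigenvalue of $\sigma$ on the line $\calL_y$, and put
\begin{equation}
\label{eqn:sgn}
   \sgn_\sigma(y)=\ell\prod_{\eta\neq1}(1-\eta^{-1})^{-m_\eta}
   =\ell\prod_{\mathrm{Im}\,\eta>0}(-\eta)^{m_\eta}\,.
\end{equation}
The square of this number is $\ell^2\det(\sigma|T_y)$, which is $1$ because
$\calL_y^2\cong\det V^*\otimes\det W$. Thus $\sgn_\sigma(y)=\pm1$, and it is
locally constant on $Y^\sigma$. The expression \eqref{eqn:sgn} is a relative form
of the local term in Atiyah and Bott's formula for the Dirac operator \cite{AB}.

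Next suppose $g=\sigma\xi$. Let $V_\eta$ and $W_\eta$ be the eigenspaces of the
linear map $g^2$. Note that $g(V_\eta)=V_{\bar\eta}$, and that $V^g$ is a real
form of $V_1$.

\begin{lemma}
\label{lem:antilinear}
There is a complex linear isomorphism $\phi:V\to W$ commuting with $g$. If $u$ is
a complex linear automorphism of $V$ commuting with $g$, then $\det u$ is real,
and has the sign of $\det(u|V^g)$.
\end{lemma}

\begin{proof}
We have $\dim V_\eta=\dim V_{\bar\eta}$, and likewise for $W$. Applying
Lemma~\ref{lem:balanced} to $\sigma^2$ gives $\dim V_\eta=\dim W_\eta$.
Isomorphisms thus form a non-empty Zariski open subset of the space of linear
maps $V\to W$ commuting with $g^2$. Conjugation by $g$ is a real structure on
this space, and we take $\phi$ to be a real point of the open subset.

For $\eta\neq\pm1$, the determinants of $u$ on $V_\eta$ and $V_{\bar\eta}$ are
conjugate, so their product is positive. On $V_{-1}$, the map $g$ is a
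quaternionic structure. The determinant of $u$ there is real, and is positive
because $\GL_k(\mathbb{H})$ is connected. The remaining factor is $\det(u|V^g)$.
\end{proof}

An antilinear map of finite order on a line is an involution, so $g$ is a real
structure on $\calL_y$. For $\phi$ as in the lemma, $\det\phi\in\calL_y^2$ is
fixed by $g$. Hence $\det\phi=\varepsilon(\phi)\,e^2$ for a $g$-fixed vector
$e\in\calL_y$ and a unique sign $\varepsilon(\phi)$.

\begin{definition}
The \defn{character orientation} of $V^g$ relative to $W^g$ is defined as
follows.
\begin{enumerate}[(a)]
\item If $g=\sigma$, it is $\sgn_\sigma(y)$ times the complex orientation.
\item If $g=\sigma\xi$, it is the orientation for which $\phi:V^g\to W^g$ has
degree $\varepsilon(\phi)$.
\end{enumerate}
The \defn{local degree} $\deg_y\Psi^g$ is the Brouwer degree at the origin of
$f:V^g\to W^g$, with this orientation.
\end{definition}

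By Lemma~\ref{lem:antilinear}, (b) does not depend on $\phi$. It varies
continuously with $y$, since one $\phi$ serves at all nearby fixed points. In
case (a), we have $\deg_y\Psi^\sigma=\sgn_\sigma(y)\,\mult(y)$.
Proposition~\ref{prop:local} will show that the local degree never depends on
the chart. At an unramified point we may take $V=W=0$, and we obtain the rule
about square roots of $J$ stated in the introduction.

\begin{proposition}
\label{prop:compare}
Let $\sigma\in\SG_n$ have cycle type $\mu=2^{n_2}1^{n_1}$. The smooth curves
fixed by $\sigma\xi$ are those given by polynomials $h\in\monics(\mu)$ with
distinct roots, labelled so that $\bar a_i=a_{\sigma(i)}$. The fixed points of
$Y^\lambda$ above such a curve are the real points of $\Wr^{-1}(h)$, and their
local degrees agree with those of Theorem~\ref{thm:LP}.
\end{proposition}

\begin{proof}
The antiholomorphic automorphism of a fixed curve is an involution fixing
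$\infty$, so it is complex conjugation in some affine coordinate. This gives the
first two claims. Use the chart $f=\Wr-h$, in real affine coordinates centred at
$y$, and let $\phi$ be the identity matrix. The real coordinate on the curve
trivializes $\LL$, and $\one$ becomes a fixed vector of $\calL_y$. By
Theorem~\ref{thm:bundle}, its square is $\Phi(y)\det\phi$. Hence
$\varepsilon(\phi)$ is the sign of $\Phi(y)$.
\end{proof}

\subsection{Local degrees as traces}

We use a version of the $G$-signature of Atiyah and Singer \cite{AS}. Let $E$ be
a complex vector space with a non-degenerate symmetric bilinear form $Q$. Let $g$
be a map of finite order that is either linear and preserves $Q$, or antilinear
and conjugates $Q$. A \defn{positive form} of $E$ is a real form $E^+$ on which
$Q$ is real and positive definite. We define
\[
   \Sign(g,E)=\tr(g|E^+)\,,\qquad\text{for $E^+$ a $g$-stable positive form.}
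\]

To justify this, choose a Euclidean inner product on $E$ invariant under $g$ and
under multiplication by $i$. The symmetric operator representing
$\mathrm{Re}\,Q$ commutes with $g$ and anticommutes with $i$. The sum of its
positive eigenspaces is therefore a $g$-stable positive form. Every $g$-stable
positive form arises in this way, from the inner product that it induces. The
invariant inner products form a convex set, and the trace of an operator of given
finite order cannot vary continuously. It follows that $\Sign(g,E)$ is well
defined, and is constant in continuous families.

If $g$ is linear, then $\Sign(g,E)=\tr(g|E)$. If $g$ permutes the summands of an
orthogonal decomposition of $E$, then we may choose $E^+$ compatibly, so
$\Sign(g,E)$ is the sum of the contributions of the summands that $g$ preserves.

The fibre of $\Psi_*\calL$ at $C$ is the orthogonal sum of the spaces
$E_y=\calL\otimes\calO_{\Psi^{-1}(C),y}$. For antiholomorphic $g$, the next
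statement is an equivariant variant of the Eisenbud--Levine--Khimshiashvili
formula \cite{EL,Kh}, in the spirit of \cite{GZ}.

\begin{proposition}
\label{prop:local}
For every $y\in Y^g$, we have $\Sign(g,E_y)=\deg_y\Psi^g$.
\end{proposition}

\begin{proof}
Choose a chart, and let $\calO$ be the local ring of $V$ at the origin.

Suppose $g=\sigma$. Take invariant decompositions $V=V^\sigma\oplus V'$ and
$W=W^\sigma\oplus W'$. Write $f=(f^0,f')$ accordingly, and let $x'$ denote the
coordinates on $V'$. Since $f'$ vanishes on $V^\sigma$, the fixed subscheme is
cut out by $(f^0,x')$. Since $\dim V^\sigma=\dim W^\sigma$, this is a regular
sequence, as is $(f^0,f')$. Consider the alternating trace of $\sigma$ on the
Koszul homology of $(f^0,f',x')$. We can compute it by first passing to the
quotient by either regular sequence, which gives
\[
   \tr\big(\sigma\,|\,\calO/(f)\big)\,\det(1-\sigma|V'^*)
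   =\mult(y)\,\det(1-\sigma|W'^*)\,.
\]
As a representation, $E_y\cong\calL_y\otimes\calO/(f)$. By \eqref{eqn:sgn}, its
trace is $\sgn_\sigma(y)\,\mult(y)$.

Suppose $g=\sigma\xi$. Identify $W$ with $V$ by means of $\phi$, and put
$\varepsilon=\varepsilon(\phi)$. By averaging, $E_y$ has a $g$-fixed generator
$e$. Then $e^2=\varepsilon u\det\phi$, where $u\in\calO/(f)$ is a fixed unit with
$u(0)>0$. Such a unit has a fixed square root, so we may assume $u=1$. Now $E_y$
is $\calO/(f)$ with $\varepsilon$ times the residue pairing.

Let $\pi$ be the projection of $V$ onto $V'=\bigoplus_{\eta\neq1}V_\eta$ along
$V_1$. Consider the equivariant maps
\[
   \tilde f=f-w-t\pi\,,\qquad w\in V^g,\ t\in\RR\,,
\]
on a small invariant ball. For $w$ and $t$ sufficiently small, the coordinate
rings of their zero schemes, with their residue pairings, form a continuous
family of non-degenerate forms \cite[Chapter 5]{GH}. We may therefore compute
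$\Sign$ using $\tilde f$.

Take $w$ to be a regular value of $f|V^g$. The fixed zeros of $\tilde f$ are the
solutions of $f(x)=w$ in $V^g$, whatever the value of $t$. At each of them,
$d\tilde f$ commutes with $g$ and is invertible on $V_1$. For all but finitely
many $t$, it is also invertible on $V'$. Choose such a $t$. A fixed zero $x$ then
contributes a line, spanned by a fixed vector whose square is
$\varepsilon/\det d\tilde f(x)$. The contribution of this line to $\Sign$ is the
sign of that number. By Lemma~\ref{lem:antilinear}, it equals $\varepsilon$
times the sign of $\det(df(x)|V^g)$. The other zeros contribute nothing, and the
total is $\deg_y\Psi^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bundle}, $S^\lambda$ is the orthogonal sum of the spaces
$E_y$, for $y\in\Psi^{-1}(C)$. The real Specht module is a $g$-stable positive
form, on which $g$ acts as $\sigma$. Hence
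\[
   \chi^\lambda(\sigma)=\Sign(g,S^\lambda)
   =\sum_{y\in\Psi^{-1}(C)^g}\Sign(g,E_y)
   =\sum_{y\in\Psi^{-1}(C)^g}\deg_y\Psi^g\,.\qedhere
\]
\end{proof}

\section{The character line bundle}
\label{sec:bundle}

To prove Theorem~\ref{thm:bundle}, we make $S^\lambda\otimes\calO$ into a sheaf
on $Y^\lambda$, and compute the divisor of one of its sections.

\subsection{Extension to the boundary}

Since $\beta$ is equivariant for affine transformations, it descends to an action
of $\Psi_*\calO$ on $S^\lambda\otimes\calO$ over $\Mopen$.

\begin{lemma}
\label{lem:extend}
This action extends to $\Mbar$.
\end{lemma}

\begin{proof}
Let $f$ be a real section of $\Psi_*\calO$ on a real affine open set
$U\subset\Mbar$. In a real orthonormal basis of $S^\lambda$, the entries of
$\beta(f)$ are rational functions, regular on $U\cap\Mopen$. At a real point of
$U\cap\Mopen$, the matrix $\beta(f)$ is real and symmetric, and its eigenvalues
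are values of $f$ on the fibre. These values are locally bounded on $U$, because
$\Psi$ is finite. Thus the entries are bounded on the real locus near each real
point of $U$.

The real points of $D_I$ are Zariski dense. If an entry had a pole along $D_I$,
then near some real point it would be a unit times a negative power of the
equation of $D_I$, and would be unbounded. So there are no poles, and $\beta(f)$
is regular on the smooth variety $U$.
\end{proof}

The extended action is still self-adjoint and equivariant. Let $\calL'$ be the
coherent sheaf on $Y^\lambda$ that it defines, so that
$\Psi_*\calL'=S^\lambda\otimes\calO$.

\subsection{A section and its divisor}

The first assertion of the next lemma is due to Mukhin, Tarasov and Varchenko
\cite[Section 5]{MTV2}.

\begin{lemma}
\label{lem:generator}
The $A$-module $P=(S^\lambda\otimes R)^{\SG_n}$ is free of rank one. It has a
real, translation invariant generator $v$, homogeneous of degree $b(\lambda)$.
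\end{lemma}

\begin{proof}
By Chevalley's theorem, $P$ is free of rank $\numsyt$ over $\Lambda$. It is
therefore a graded maximal Cohen--Macaulay module over the polynomial ring $A$,
and hence free. Since $A$ also has rank $\numsyt$ over $\Lambda$, the rank of $P$
over $A$ is one. A homogeneous generator spans the part of $P$ of lowest degree,
and this degree is $b(\lambda)$. The generator can thus be taken real, and it is
killed by $\sum\partial/\partial a_i$.
\end{proof}

We regard $v$ as an invariant rational section of
$\calL'\otimes\Psi^*\LL^{b(\lambda)}$. By Theorem~\ref{thm:speyer}(b), $\Psi$ is
\'etale over a general point of each $D_I$. Near such a point, in the analytic
topology, $S^\lambda\otimes\calO$ splits as a sum of vector bundles indexed by
the sheets of $\Psi$.

\begin{lemma}
\label{lem:divisor}
\begin{enumerate}[(a)]
\item Over $\Mopen$, the sheaf $\calL'\otimes\Psi^*\LL^{b(\lambda)}$ is freely
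generated by $v$. In particular, the summands above are line bundles.
\item Over $D_I$, the idempotent supported on $D_{I,\kappa}$ acts as the
projection $\Pi_{I,\kappa}$ of $S^\lambda$ onto its $\kappa$-isotypic part for
$\SG_I$.
\item The section $v$ vanishes to order $b(\kappa)$ along every irreducible
component of $D_{I,\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\CC^n$ have stabilizer $H\subset\SG_n$, and put $h=\prod(z+p_i)$. Let
$\calO_p$ be the analytic local ring at $p$, so that $\calO_p^H$ is the analytic
local ring of $\monics$ at $h$. Then
$P\otimes_\Lambda\calO_p^H=(S^\lambda\otimes\calO_p)^H$. By
Lemma~\ref{lem:generator}, $v$ freely generates this module over
$A_p=A\otimes_\Lambda\calO_p^H$, which is the product of the analytic local rings
of $\scell$ at the points of $\Wr^{-1}(h)$. When $H$ is trivial, this gives (a).

Now let $p_i=0$ for $i\in I$, and let the other coordinates be distinct and
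non-zero, so that $H=\SG_I$. For $\kappa\vdash|I|$ with $\kappa\subset\lambda$,
let $e_\kappa\in A_p$ be the idempotent supported at the points that lie in
$X_\kappa^\circ(0)$. These are exactly the points of $\Wr^{-1}(h)$ where
$\mathrm{x}_\kappa\neq0$. In the coordinate ring of the fibre, $e_\kappa$ and a
high power of $\mathrm{x}_\kappa$ therefore generate the same ideal. At $p$, only
the term $K=I$ of \eqref{eqn:beta} survives, and $\beta^\kappa$ is a non-zero
multiple of $\Pi_{I,\kappa}$. Hence $e_\kappa$ acts at $p$ as $\Pi_{I,\kappa}$.

By Nakayama's lemma, applying $e_\kappa$ gives an $H$-equivariant isomorphism
\[
   (\Pi_{I,\kappa}S^\lambda)\otimes\calO_p\ \longrightarrow\
   e_\kappa(S^\lambda\otimes\calO_p)\,.
\]
On the left, the least order to which an $H$-invariant element vanishes along the
subspace $\{a_i=0,\ i\in I\}$ is $b(\kappa)$. On the right, every invariant
element is obtained from $e_\kappa v$ by applying a holomorphic matrix. So
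$e_\kappa v$ vanishes to order exactly $b(\kappa)$ along this subspace.

To pass to $\Mbar$, substitute $a_i=tu_i$ for $i\in I$, where the $u_i$ are
distinct. For small $t$, the variables $t$, $u_i$ and $a_j$ ($j\notin I$) define
a submersion to $\Mbar$, under which $D_I$ has equation $t=0$. The affine
coordinate trivializes $\LL$. The pullback of $Y^\lambda$ maps to $\scell$, by
the coordinate indexed by a triple $(a_i,a_j,\infty)$ with $i\in I$ and
$j\notin I$, and this map carries $D_{I,\kappa}$ into $X_\kappa^\circ(0)$. Thus
$e_\kappa$ pulls back to the idempotent for the sheets that meet $D_{I,\kappa}$.
This proves (b) on a dense subset of $D_I$, and hence on all of $D_I$. It also
shows that the least order of $v$ along a component of $D_{I,\kappa}$ is
$b(\kappa)$.

It remains to see that all components give the same order. By flatness, each of
them dominates $D_I$. Over curves with two components, a point of $D_{I,\kappa}$
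is specified by a point of an open subset of
$\calX^\kappa\times(X_\kappa(0)\cap\scell)$, together with labellings of the
roots of the first Wronskian by $I$, and of the non-zero roots of the second by
the complement $I^c$. This product is irreducible, since the second factor is
open in a Richardson variety. Therefore $\SG_I\times\SG_{I^c}$ permutes the
components of $D_{I,\kappa}$ transitively. As $v$ is invariant, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
By Lemma~\ref{lem:divisor}, $\one\mapsto v$ defines an equivariant isomorphism
$\calL\to\calL'$ over the complement of a subset of codimension at least two in
$\Mbar$. Both pushforwards are vector bundles on a smooth variety, so the
isomorphism extends. Thus $\Psi_*\calL\cong S^\lambda\otimes\calO$.

Since the action is self-adjoint, sending $u\otimes u'$ to the functional
$f\mapsto B(fu,u')$ defines an equivariant map $\calL^2\to\omega$. It is an
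isomorphism because $\calL$ is invertible and $B$ is non-degenerate, and the form
that it induces is $B$.

We must identify the image of $v^2$. The $A$-module $\Hom_\Lambda(A,\Lambda)$ is
freely generated by the residue $J/\partial\Wr$. It contains the functional
$f\mapsto B(fv,v)$, so
\[
   v^2=(\Phi'/\partial\Wr)\,J
\]
for some real $\Phi'\in A$. By Lemma~\ref{lem:divisor}(a), $\Phi'$ vanishes only
on $Z_{(2)}\cup Z_{(1,1)}$.

In the proof of Lemma~\ref{lem:divisor}, take $I=\{1,2\}$ and $p$ real. The
corresponding stable curve has $\numsyt$ distinct points above it. The component
carrying $a_1,a_2$ contributes one point for each label, so $\Wr^{-1}(h)$ also
has $\numsyt$ distinct points. Near each of them, $\partial\Wr$ is a unit, and
$(a_1-a_2)^2$ is a reduced equation for the hypersurface $Z_\kappa$ through that
point. Each non-empty $Z_\kappa$ contains such a point, since it maps onto the
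discriminant. On $Y^\lambda$, the section $J$ generates $\omega$ at the
corresponding points, and $v^2$ vanishes to order $2b(\kappa)$ in $a_1-a_2$. So
$\Phi'$ vanishes to order $b(\kappa)$ along $Z_\kappa$.

Since $b(2)=0$ and $b(1,1)=1$, we conclude that $\Phi'$ is a constant multiple of
$\Phi$. Finally, let the $a_i$ be real and distinct, and let $e$ be the
idempotent of a point of the fibre. The value of $\Phi'/\partial\Wr$ at that
point is $B(ev,ev)>0$. Hence the constant is positive, and we rescale $B$ to make
it $1$.
\end{proof}

\section{Signs and ribbons}
\label{sec:signs}

Let $y\in Y^\lambda$ be fixed by $\sigma$, and let $C=\Psi(y)$. On each component
$c$, place the special point leading towards the marked point $\infty$ at
infinity. The first power of $\sigma$ preserving $c$ fixes this point, so we may
use the coordinate of Lemma~\ref{lem:balanced}. The shape $\lambda_c/\kappa_c$ in
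Theorem~\ref{thm:signs} is then defined by \eqref{eqn:shape}. (If $r_c=1$, the
choice of origin is immaterial, since $\epsilon_1=1$.)

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
We first compute $\ell$. Let $U_c$ be the line of translations of
$c\setminus\{\infty\}$. It is the tangent line to $c$ at every finite point, and
the cotangent line at infinity. If $c'$ is attached at a finite point of $c$,
then the fibre of $\calO(D_I)$ for this node is the product of the two tangent
lines, namely $U_c\otimes U_{c'}^{-1}$. By \eqref{eqn:L},
\[
   \calL_y=\bigotimes_cU_c^{\,e_c}\,,\qquad
   e_c=-b(\lambda_c)+\sum_{c'}b(\lambda_{c'})\,,
\]
where $c'$ runs over the components attached at finite points of $c$.

Fix $c$, use the notation of Lemma~\ref{lem:balanced}, and put $q=\zeta^{-1}$.
The components attached away from the origin come in orbits of size $r$, so
$e_c\equiv b(\kappa_c)-b(\lambda_c)\pmod r$. The orbit of $c$ therefore
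contributes to $\ell$ the factor
\[
   q^{b(\lambda_c)-b(\kappa_c)}=\prod_{i<j}q^{l_j-k_j}\,.
\]

The other factor in \eqref{eqn:sgn} is the value at $t=1$ of
$\det(1-t\sigma^{-1}|T_y)^{-1}$. The summand of $T_y$ induced from $T_c$
contributes $\det(1-t^o\sigma^{-o}|T_c)^{-1}$. By \eqref{eqn:Tc} and
\eqref{eqn:residues}, the total contribution of the orbit of $c$ to
$\sgn_\sigma(y)$ is $\Delta(l)/\Delta(k)$, where
\[
   \Delta(l)=\prod_{\substack{i<j\\ l_i\not\equiv l_j}}(q^{l_j}-q^{l_i})
   \prod_{\substack{i<j\\ l_i\equiv l_j}}q^{l_j}
\]
and congruences are modulo $r$. Now $\Delta$ depends only on the sequence of
residues, and changes sign when two adjacent distinct residues are exchanged.
Hence $\Delta(l)/\Delta(k)$ is the sign of the permutation $w$ that satisfies
$l_{w(i)}\equiv k_i$ and preserves order within each residue class.

The plane $\boldx$ is the direct sum of its eigenspaces for the rotation. Within
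each eigenspace, the $j$th largest degree is at least the $j$th largest order of
vanishing. Thus $l_{w(i)}\geq k_i$. By the abacus description of ribbons
\cite[Section 2.7]{JK}, $\lambda_c$ is obtained from $\kappa_c$ by adding
$r$-ribbons. Adding a ribbon moves one bead past $\mathrm{rows}-1$ other beads,
so the sign of $w$ is $\epsilon_r(\lambda_c/\kappa_c)$.
\end{proof}

\begin{example}
Let $\mu=(\mu_1,\dots,\mu_k)$ be a composition of $n$ with $\mu_1\geq2$. Form a
chain $c_1,\dots,c_k$ by gluing infinity on $c_i$ to the origin on $c_{i+1}$, and
mark the $\mu_i$th roots of unity on $c_i$. Rotating all of the components gives
a permutation $\sigma$ of cycle type $\mu$ that fixes this curve. At a fixed
point, the shapes $\lambda_{c_i}/\lambda_{c_{i-1}}$ are ribbons of sizes $\mu_i$,
where $\lambda_{c_0}=\varnothing$. Conversely, by \cite[Theorem 1.7]{Pur}, each
such sequence of ribbons comes from exactly one fixed point, of multiplicity one.
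The fixed points are thus the Murnaghan--Nakayama tableaux, and $\sgn_\sigma$ is
their usual sign.
\end{example}

\begin{example}
Let $n=4$, and let $C$ have two branches, carrying $a_1,a_2$ and $a_3,a_4$,
attached to the component containing $\infty$. It is fixed by the $4$-cycle
$\sigma=(1\,3\,2\,4)$. A fixed point has the same label $\kappa\vdash2$ on both
branches, and its sign is $\epsilon_2(\lambda)\epsilon_2(\kappa)$. For
$\lambda=(2,2)$, both labels occur, and the signs cancel. For $\lambda=(3,1)$,
only $\kappa=(2)$ occurs, with sign $-1$. Since the fibre is real and reduced,
$\sigma\xi$ has the same fixed points, with the same signs.
\end{example}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{Generalization to arbitrary Schubert problems}

We obtain a square root of $\omega$ on $Y^\balpha$ by restricting the character
line bundle to the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
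Put $\lambda=m^d$ and $n=dm$. Divide $\{1,\dots,n\}$ into consecutive blocks
$I_1,\dots,I_N$ of sizes $|\alpha^i|$. Choose standard tableaux $\mathsf{T}_i$ of
shapes $\alpha^i$, equal whenever the shapes are equal. Define
\[
   \iota:\Mbar_{0,N+1}\to\Mbar_{0,n+1}
\]
by attaching, at the $i$th marked point, the rigid chain whose nodes cut off the
initial segments of $I_i$ of length at least two. Let $Y'\subset\iota^*Y^\lambda$
be the open and closed subscheme on which, for all $i$ and $k$, the segment of
$I_i$ of length $k$ is labelled by the shape of the first $k$ entries of
$\mathsf{T}_i$. All of this is equivariant if $\sigma$ acts on $\{1,\dots,n\}$ by
permuting the blocks, preserving the order within each.

Let $\mathrm{pr}:\Mbar_{0,N+1}\to\Mbar_{0,N}$ forget $\infty$. We claim that
$Y'\cong\mathrm{pr}^*Y^\balpha$. Project $Y'$ to the coordinates indexed by
triples of first elements of blocks. By Theorem~\ref{thm:speyer}(a), this maps
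each fibre isomorphically onto the corresponding fibre of $Y^\balpha$. Indeed,
each component of an attached chain contributes one reduced point, by the Pieri
rule. The condition at $\infty$ is empty, so a component contracted by
$\mathrm{pr}$ has two complementary labels, and also contributes one reduced
point. The projection is therefore a closed embedding. Its image and
$\mathrm{pr}^*Y^\balpha$ are flat families of subschemes with the same fibres
over a reduced base, so they are equal.

By Lemma~\ref{lem:divisor}(b), the pushforward of $\calL|_{Y'}$ is
$S^\balpha\otimes\calO$, where $S^\balpha\subset S^\lambda$ is the image of the
product of the projections $\Pi_{I,\kappa}$ for the chosen labels. Thus
$\mathrm{pr}^*\Psi_*\calO_{Y^\balpha}$ acts on $S^\balpha\otimes\calO$. Since
$\mathrm{pr}_*\calO=\calO$, this action is pulled back from $\Mbar_{0,N}$. It is
self-adjoint and equivariant, and each fibre is a free module of rank one. It
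therefore defines an equivariant line bundle $\calL^\balpha$ on $Y^\balpha$, with
pushforward $S^\balpha\otimes\calO$. As in the proof of
Theorem~\ref{thm:bundle}, $B$ gives an isomorphism
$(\calL^\balpha)^2\cong\omega$.

Section~\ref{sec:orientation} now defines the character orientation. The real
points of $S^\balpha$ are a positive form, so by Proposition~\ref{prop:local} the
degree of $\Psi^g$ is $\tr(\sigma|S^\balpha)$. To compute it, let $V_\kappa$ be
the irreducible $\GL_d$-module of highest weight $\kappa$. By Schur--Weyl
duality, the projections for the block $I_i$ cut one copy of $V_{\alpha^i}$ out
of $(\CC^d)^{\otimes|I_i|}$. Hence
\[
   S^\balpha\cong\Hom_{\GL_d}\big(V_{m^d},\,V_{\alpha^1}\otimes\dots\otimes V_{\alpha^N}\big)\,,
\]
with $\sigma$ permuting the factors. The trace of
$\sigma\cdot\mathrm{diag}(x_1,\dots,x_d)$ on the tensor product is
$\prod_Os_{\alpha^O}(x_1^{|O|},\dots,x_d^{|O|})$, and $\tr(\sigma|S^\balpha)$ is
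the coefficient of $s_{m^d}$ in this polynomial.
\end{proof}

\subsection{Larger groups of symmetries}

We return to $Y^\lambda$. If a subgroup $G\subset\SG_n$ fixes $C$, then the
stabilizer of a component acts on it by a finite group of affine
transformations, which is a cyclic group of rotations. For a $G$-fixed point $y$,
we can thus define $\sgn_G(y)$ by the formula of Theorem~\ref{thm:signs}, with
one factor for each $G$-orbit of components.

\begin{corollary}
Let $G\subset\SG_n$ be any subgroup, and let $\mu$ list the sizes of its orbits.
For every $G$-fixed curve $C$,
\[
   \sum_{y\in\Psi^{-1}(C)^G}\sgn_G(y)\,\mult(y)=\chi^\lambda(\mu)\,,
\]
where multiplicities are taken in the $G$-fixed subscheme.
\end{corollary}

\begin{proof}
We construct an automorphism $\rho$ of $C$ such that, on each component, the
powers of $\rho$ and the elements of $G$ have the same set of restrictions. We use
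induction on the number of components. On the component containing $\infty$, let
$\rho$ agree with an element $\gamma\in G$ that generates the group of rotations.
Consider an orbit of branches $C_1,\dots,C_k$ attached to this component, with
$C_{i+1}=\gamma C_i$. Induction, applied to the stabilizer of $C_1$, gives an
automorphism $\rho_1$ of $C_1$. Put $\rho=\gamma$ on $C_1,\dots,C_{k-1}$, and
$\rho=\rho_1\gamma^{1-k}$ on $C_k$. The maps $C_i\to C_j$ given by powers of
$\rho$ are the maps $\gamma^{j-1}\rho_1^e\gamma^{1-i}$, so $\rho$ has the required
property.

The permutation $\sigma$ induced by $\rho$ has the same orbits as $G$, both on
marked points and on components, and the same groups of rotations. By
Theorem~\ref{thm:speyer}(a), it has the same fixed subscheme in the fibre. Now
apply \eqref{eqn:proposed} and Theorem~\ref{thm:signs}.
\end{proof}

No such formula holds for all subgroups of $\SG_n\times\langle\xi\rangle$. Take
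$\lambda=(2,2)$ and $h=z^4-1$, with the group generated by $z\mapsto-z$ and
$z\mapsto\bar z$. Its orbits on the roots have sizes $\mu=(2,2)$, and
$\chi^\lambda(\mu)=2$. But the two points of the fibre are
$\langle z^3+3tz,\,z^2+t\rangle$ with $3t^2=-1$, and neither is real.

\subsection{Open questions}

The last example leaves open what should replace the character value for
non-cyclic groups that contain antiholomorphic elements. Also, the line bundle
\eqref{eqn:L} and all of our orientations are defined without the Gaudin model,
but the proof of Theorem~\ref{thm:bundle} uses it. It would be interesting to
prove that $\Psi_*\calL$ is trivial by geometric means alone.

\end{document}
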